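\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\ff}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\bb}{\mathcal B}
\newcommand{\E}{\mathbb E}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}{Problem}
\numberwithin{equation}{section}

\title{Large intersecting families with arbitrary covering number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c(n,k,t)$ be the largest size of an intersecting family of $k$-subsets of an $n$-set with covering number at least $t$. We estimate the loss ${n-1\choose k-1}-c(n,k,t)$ for all $n>2k$ and all $2\le t\le k$. For $n\ge(2+\epsilon)k$ our two bounds differ by a factor $O_\epsilon(t\log t)$, independent of $n$ and $k$.

It follows that, for $k^{1+\epsilon}\le n\le k^2/(2\log k)$, families of almost Erd\H os--Ko--Rado size exist until the covering number reaches $k-\Theta_\epsilon(\frac nk\log k)$, and not beyond. This solves a problem of Frankl and Kupavskii.

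For fixed $t$ and $n$ linear in $k$, we show that the loss is given, up to a factor $2$, by the size of an optimal covering design. We find it asymptotically when $n/k$ is slightly larger than $2$, and when $n/k$ is much larger than $t$.
\end{abstract}
\maketitle

\section{Introduction}

We write $[a,b]$ for $\{a,\ldots,b\}$, $[n]$ for $[1,n]$, and ${X\choose k}$ for the set of $k$-element subsets of $X$. Logarithms are natural. A family is \underline{intersecting} if it has no two disjoint members. A \underline{cover} of a family $\ff$ is a set that meets all its members, and the \underline{covering number} $\tau(\ff)$ is the least size of a cover. For $n>2k\ge 6$ and $1\le t\le k$, put
$$c(n,k,t):=\max\Big\{|\ff|\ :\ \ff\subset{[n]\choose k}\text{ is intersecting and }\tau(\ff)\ge t\Big\}.$$
The Erd\H os--Ko--Rado theorem \cite{EKR} and the Hilton--Milner theorem \cite{HM} say that
$$c(n,k,1)={n-1\choose k-1},\qquad c(n,k,2)={n-1\choose k-1}-{n-k-1\choose k-1}+1.$$

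Further values of $t$ have been treated one at a time. Frankl \cite{F80} found $c(n,k,3)$ for $n>n_0(k)$. Kupavskii \cite{K18} did it for $n>Ck$, and the full range was covered in \cite{K24,FW1,FW2}. For large $n$, the cases $t=4$ and $t=5$ were studied in \cite{FOT1} and \cite{FW5}. At the opposite end, Erd\H os and Lov\'asz \cite{EL} proved that $c(n,k,k)\le k^k$. For large $n$ we now know that $c(n,k,k)=k^k\exp(-k^{1/2+o(1)})$, by the results of Zakharov \cite{Z} and of Frankl, Wang, Yang and Zhang \cite{FWYZ}.

Kupavskii \cite[Section 5]{K18} asked what happens for general $t$. When $n<k^2$, the branching argument behind the bound $k^k$ loses most of its force. This range was studied by Frankl and Kupavskii, who proved, among other things, the following.

\begin{thm}[\cite{FK}]\label{thmfk}
Let $n=\lfloor k^{3/2}\rfloor$ and $k\to\infty$. Then $c(n,k,t)=(1-o(1)){n-1\choose k-1}$ for $t\le k-k^{3/4+o(1)}$, and $c(n,k,t)\le e^{-\Omega(\sqrt k)}{n\choose k}$ for $t>k-\frac12\sqrt k$.
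\end{thm}

They asked where the transition takes place, and in particular for the exponent $\gamma\in[\frac12,\frac34]$ such that it occurs at $t=k-k^{\gamma+o(1)}$ \cite[Problem 1]{FK}.

In this paper we treat all $n$, $k$ and $t$ together. Define the \underline{loss}
$$\delta(n,k,t):=1-c(n,k,t)\Big/{n-1\choose k-1}.$$
For $1\le t\le k+1$, put
\begin{equation}\label{eqrho}
\rho_t:=\frac{{n-k\choose k}}{{n-t+1\choose k}}=\prod_{j=n-k+1}^{n-t+1}\Big(1-\frac kj\Big),\qquad\quad \eta:=\frac{(n-k)(n-2k)}{(n-1)(n-2)}.
\end{equation}
Note that $\rho_2={n-k-1\choose k-1}/{n-1\choose k-1}$ is the main term of the loss in the Hilton--Milner theorem, and that $\eta>\frac{n-2k}{2n}$. The product formula gives
\begin{equation}\label{eqest}
e^{-(k-t+1)k/(n-2k)}\le\rho_t\le e^{-(k-t+1)k/n}\qquad\text{and}\qquad \rho_t\le\rho_{t+1}\le\rho_t/\eta .
\end{equation}
Our main result is a Hilton--Milner type theorem for every covering number.

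\begin{thm}\label{thmmain}
There is an absolute constant $C$ such that, for all $n>2k\ge6$ and $2\le t\le k$,
\begin{equation}\label{eqmain}
\eta\,\rho_t\ \le\ \delta(n,k,t)\ \le\ C\,t\log t\cdot\rho_{t+1}.
\end{equation}
\end{thm}

If $n\ge(2+\epsilon)k$, then the two sides differ by a factor $O_\epsilon(t\log t)$, while the loss itself may be exponentially small in $k$. For example, $\delta(3k,k,t)=t^{O(1)}{2k\choose k}/{3k-t\choose k}$ for all $2\le t\le k$. The left inequality in \eqref{eqmain} is the simpler one. It has the following companion, which takes over when the loss is no longer small.

\begin{thm}\label{thmup}
Let $n>2k\ge6$ and $2\le t\le k$. Put $D:=\min\{t,\lfloor n/k\rfloor\}-1$ and $a:=\exp(-D\rho_t/e)$. Then
$$\delta(n,k,t)\ge\eta(1-a)\qquad\text{and}\qquad c(n,k,t)\le a{n\choose k}.$$
\end{thm}

Together, these theorems locate the transition.

\begin{cor}\label{corthr}
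Let $k\to\infty$ and $\omega=\omega(k)\to\infty$.
\begin{enumerate}
\item If $n>2k$ and $2\le t\le k-\frac nk(\log k+\log\log k+\omega)$, then $c(n,k,t)=(1-o(1)){n-1\choose k-1}$.
\item If $\frac nk\to\infty$ and $\max\big\{\frac nk,\ k-\frac nk(\log\frac nk-\omega)\big\}\le t\le k$, then $c(n,k,t)=o\big({n-1\choose k-1}\big)$.
\end{enumerate}
\end{cor}

\begin{proof}
In part (1), \eqref{eqest} gives $\rho_{t+1}\le e^{-\omega}/(k\log k)$, and we apply Theorem~\ref{thmmain}. In part (2), put $x:=n/k$. The assumptions imply $\omega\le\log x$, and so
$$\frac{k-t+1}{x-2}\le\log x-\omega+o(1).$$
By \eqref{eqest}, $\rho_t\ge(1-o(1))e^\omega/x$. In Theorem~\ref{thmup} we have $D=\lfloor x\rfloor-1$, so $a\to0$. Since $\eta\to1$, the loss tends to $1$.
\end{proof}

Thus, for $n=k^\alpha$ with $1<\alpha<2$, the transition occurs when $k-t$ lies between $(\alpha-1-o(1))\frac nk\log k$ and $(1+o(1))\frac nk\log k$. In particular, the answer to the question of Frankl and Kupavskii is $\gamma=\frac12$. For $n=k^{2-o(1)}$ the two constants agree. For instance, if $n\sim\kappa k^2/\log k$ with $0<\kappa<1$, then there is a sharp threshold at $t=(1-\kappa+o(1))k$. For $n$ linear in $k$, covering number $k-O(\log k)$ costs only a vanishing fraction of the Erd\H os--Ko--Rado bound.

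Beyond the transition the size falls rather slowly. Frankl and Kupavskii \cite{FK} showed that $c(n,k,k)\le e^{-\Omega(n/k)}{n\choose k}$ for $k\ll n<k^2$; this also follows from Theorem~\ref{thmup}. We show that the exponent is correct up to logarithmic factors.

\begin{thm}\label{thmk}
For all $n>2k\ge6$ we have $c(n,k,k)\ge\exp\big(-\frac nk\log k\cdot\log(14n)\big){n\choose k}$.
\end{thm}

Up to a polynomial factor, one formula now describes the whole range.

\begin{cor}\label{corall}
Uniformly for $6\le 2k<n\le k^2$ and $2\le t\le k$, we have
$$c(n,k,t)={n-1\choose k-1}e^{-\Lambda\rho_t},\qquad\text{where }\ k^{-O(1)}\le\Lambda\le k^{O(1)}.$$
\end{cor}

\begin{proof}
We have $\Lambda\rho_t=-\log(1-\delta)\ge\delta\ge\rho_t/(2k^2)$, where $\delta=\delta(n,k,t)$. If the right hand side of \eqref{eqmain} is at most $\frac12$, then $\Lambda\rho_t\le2\delta\le k^{O(1)}\rho_t$. Otherwise $\rho_t\ge k^{-O(1)}$, while $\Lambda\rho_t=O(k\log^2k)$ by Theorem~\ref{thmk}.
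\end{proof}

We do not determine $c(n,k,t)$ exactly. Our last theorem explains where the remaining factor comes from, and finds it in two ranges. For $0<p<1$, let $b_t(p)$ be the least size of a family $\bb$ of subsets of some finite set $V$, each of size at least $p|V|$, with $\tau(\bb)\ge t-1$. The complements of these sets form a \underline{covering design}: every $(t-2)$-subset of $V$ lies in one of them. Define $\lambda=\lambda(n,k,t):=\delta(n,k,t)/\rho_2$, so that
$$c(n,k,t)={n-1\choose k-1}-\lambda{n-k-1\choose k-1}.$$

\begin{thm}\label{thmconst}
Let $k\to\infty$.
\begin{enumerate}
\item If $2\le t\le k$, $tk/n\to0$ and $t\rho_2\to0$, then $\lambda=(1+o(1))(t-1)$.
\item If $t\ge3$ is fixed and $k/n\to p\in(0,\frac12)$, then, for any fixed $0<p'<p<p''<1$,
$$b_t(p')-o(1)\le\lambda\le 2b_t(p'')\qquad\text{for large }k.$$
\item For every $t\ge4$ there is $\epsilon>0$ such that, if $k/n\to p\in(\frac12-\epsilon,\frac12)$, then $\lambda\to2^{t-1}-2$.
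\end{enumerate}
\end{thm}

Let us comment on the proofs. Our upper bounds on $c(n,k,t)$ start from the branching argument of Erd\H os and Lov\'asz \cite{EL} and Gy\'arf\'as \cite{Gy}. Instead of counting the branches, we run the branching on a random set and compare it with the gaps in a random binary word. The families in \cite{EL,FOT2,FK} are built from disjoint blocks, and the fluctuations of a random set inside the blocks are what produce the exponent $\frac34$ in Theorem~\ref{thmfk}. We use instead a random covering, as in Erd\H os and Spencer \cite{ES}, and make it intersecting by deleting sets, in the spirit of the random process of \cite{BCFMR}. The point is that the sets deleted in this way are too few to matter for \emph{any} potential cover. For the related problem of \emph{minimizing} the size of an intersecting family with large covering number on a given ground set, see \cite{BJS}.

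Theorem~\ref{thmup} and the left inequality in \eqref{eqmain} are proved in Section~\ref{sec2}, and the right inequality in Section~\ref{sec3}. Theorems~\ref{thmk} and~\ref{thmconst} are proved in Sections~\ref{sec4} and~\ref{sec5}. Open problems are in Section~\ref{sec6}.

\section{Counting covers. Proof of Theorem~\ref{thmup}}\label{sec2}

For $\ff\subset{[n]\choose k}$ and $i\in[n]$, put $\ff(\bar i):=\{F\in\ff:i\notin F\}$. Let $\Delta(\ff)$ be the largest number of members through one element. The \underline{diversity} of $\ff$ is $\gamma(\ff):=|\ff|-\Delta(\ff)$. We use two known results. The first is Lov\'asz's form of the Kruskal--Katona theorem.

\begin{thm}[{\cite[Exercise 13.31]{Lov}}]\label{thmkk}
Let $x\ge r\ge l\ge1$, with $x$ real and $r,l$ integers. If a family consists of ${x\choose r}$ sets of size $r$, then at least ${x\choose l}$ sets of size $l$ are contained in its members.
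\end{thm}

The second is the case $u=3$ of the diversity theorem of Kupavskii and Zakharov.

\begin{thm}[\cite{KZ}]\label{thmkz}
Let $n>2k\ge6$, and let $\ff\subset{[n]\choose k}$ be intersecting. If $\gamma(\ff)\ge{n-4\choose k-3}$, then
$$|\ff|\le{n-1\choose k-1}+{n-4\choose k-3}-{n-4\choose k-1}=(1-\eta){n-1\choose k-1}.$$
\end{thm}

They allow us to pass from the maximum degree to the size. A similar weighted inequality appears in \cite{K18}.

\begin{lem}\label{lemdeg}
Let $n>2k\ge6$, and let $\ff\subset{[n]\choose k}$ be intersecting. Then
$${n-1\choose k-1}-|\ff|\ge\eta\Big({n-1\choose k-1}-\Delta(\ff)\Big).$$
\end{lem}

\begin{proof}
By Theorem~\ref{thmkz}, we may assume that $0<\gamma(\ff)<{n-4\choose k-3}={n-4\choose n-k-1}$. Write $\gamma(\ff)={x\choose n-k-1}$ with $n-k-1\le x<n-4$, and let $1$ be an element of maximum degree. The complements in $[2,n]$ of the members of $\ff(\bar1)$ have size $n-k-1$. If a $(k-1)$-set $R$ lies in one of them, then $R\cup\{1\}\notin\ff$. Theorem~\ref{thmkk} gives
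\begin{equation}\label{eqshadow}
{n-1\choose k-1}-\Delta(\ff)\ge{x\choose k-1}.
\end{equation}
The ratio ${x\choose n-k-1}/{x\choose k-1}$ increases with $x$. At $x=n-4$ it equals
$$\frac{(k-1)(k-2)}{(n-k-1)(n-k-2)}\le1-\frac{n-2k}{n-k-1}\le1-\eta.$$
Hence $\gamma(\ff)\le(1-\eta)\big({n-1\choose k-1}-\Delta(\ff)\big)$, which is the required inequality.
\end{proof}

The next lemma bounds the number of covers of an arbitrary uniform family.

\begin{lem}\label{lemcov}
Let $1\le D\le s\le m\le N-k$, and let $\G\subset{[N]\choose k}$ satisfy $\tau(\G)\ge s$. A uniformly random set $R\in{[N]\choose m}$ is a cover of $\G$ with probability at most $(1-\beta)^D$, where
$$\beta:={N-m\choose k}\Big/{N-s+D\choose k}.$$
\end{lem}

\begin{proof}
Put $U:=N-s+D$ and $m':=m-s+D\ge D$. Generate $R$ as $T\cup R'$, where $T$ is a random $(s-D)$-set and $R'$ is a random $m'$-subset of the other $U$ points. Fix $T$, and let $\G'$ consist of the members of $\G$ that avoid $T$. Then $\tau(\G')\ge D$.

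We query the $U$ points one by one for membership in $R'$, following a deterministic rule. In round $i=1,\ldots,D$, we take a member of $\G'$ that avoids the $i-1$ points of $R'$ found so far. We query those of its points that have not yet been queried, until a point of $R'$ is found. If a round finds no such point, or once round $D$ is over, we query all remaining points in increasing order.

Record the answers as a binary word of length $U$ with $m'$ ones. The word determines $R'$, so it is uniformly distributed among such words. Let $g_1,\ldots,g_{m'+1}\ge0$ be the lengths of the runs of zeros into which the ones cut it. This is a uniformly random composition of $L:=U-m'=N-m$ into $m'+1$ nonnegative parts. If $R$ covers $\G$, then every round finds a point of $R'$ within $k$ queries, and so $g_1,\ldots,g_D<k$.

Let $A_i(L)$ be the probability that $g_1,\ldots,g_i<k$. It is non-increasing in $L$. Indeed, if we add $1$ to the $j$-th part with probability proportional to $g_j+1$, then a uniform composition of $L$ becomes a uniform composition of $L+1$. Next, subtracting $k$ from $g_i$ is a bijection from the compositions of $L$ with $g_i\ge k$ onto all compositions of $L-k$. Thus
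$$\Pr[g_i\ge k]={U-k\choose m'}\Big/{U\choose m'}={U-m'\choose k}\Big/{U\choose k}=\beta,$$
and
$$A_i(L)=A_{i-1}(L)-\beta A_{i-1}(L-k)\le(1-\beta)A_{i-1}(L).$$
Since $A_0(L)=1$, we get $A_D(L)\le(1-\beta)^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmup} and of the left inequality in \eqref{eqmain}]
Let $\ff\subset{[n]\choose k}$ be intersecting with $\tau(\ff)\ge t$, and let $1$ have maximum degree. Then $\tau(\ff(\bar1))\ge t-1$, and $F\setminus\{1\}$ covers $\ff(\bar1)$ whenever $1\in F\in\ff$. Apply Lemma~\ref{lemcov} with $N=n-1$, $m=k-1$ and $s=t-1$. For every $1\le D\le t-1$ we get
\begin{equation}\label{eqDelta}
\Delta(\ff)\le(1-\rho_{t-D+1})^D{n-1\choose k-1}.
\end{equation}
By Lemma~\ref{lemdeg},
\begin{equation}\label{eqD}
\delta(n,k,t)\ge\eta\big(1-(1-\rho_{t-D+1})^D\big).
\end{equation}
The case $D=1$ is the left inequality in \eqref{eqmain}.

Now take $D$ as in Theorem~\ref{thmup}, and put $y:=\frac nk-1>1$, so that $D\le y$. By \eqref{eqrho},
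$$\rho_{t-D+1}\ge\rho_t(1-1/y)^{D-1}\ge\rho_t(1-1/y)^{y-1}\ge\rho_t/e.$$
Hence $(1-\rho_{t-D+1})^D\le a$. The first claim of Theorem~\ref{thmup} follows from \eqref{eqD}. The second follows from \eqref{eqDelta} and $k|\ff|\le n\Delta(\ff)$.
\end{proof}

\section{Random intersecting families. Proof of Theorem~\ref{thmmain}}\label{sec3}

Given a non-empty intersecting family $\G\subset{[2,n]\choose k}$, define
$$\G^*:=\G\cup\Big\{\{1\}\cup R\ :\ R\in{[2,n]\choose k-1}\text{ is a cover of }\G\Big\}.$$
This family is intersecting, and $\tau(\G^*)\ge\tau(\G)$. Each member of $\G$ is disjoint from a $\rho_2$-fraction of ${[2,n]\choose k-1}$, and so
\begin{equation}\label{eqstar}
|\G^*|\ge\big(1-|\G|\rho_2\big){n-1\choose k-1}.
\end{equation}
We therefore look for a \emph{small} intersecting family with large covering number. By double counting, a family $\G\subset{[N]\choose k}$ with $\tau(\G)>s$ has at least ${N\choose k}/{N-s\choose k}$ members. The following key lemma shows that an intersecting family can come close to this bound.

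\begin{lem}\label{lemrand}
Let $1\le s\le k$ and $N\ge k+s$. Put
$$K:=4s\log N,\qquad\sigma:={N-s\choose k}\Big/{N\choose k},\qquad w:={N-k\choose k}\Big/{N-s\choose k}.$$
If $Kw\le\frac1{10}$, then there is an intersecting family $\G\subset{[N]\choose k}$ with $\tau(\G)>s$ and $|\G|\le2K/\sigma$.
\end{lem}

\begin{proof}
Put $M:=\lceil K/\sigma\rceil\le2K/\sigma$. Choose $E_1,\ldots,E_M\in{[N]\choose k}$ independently and uniformly at random. Call $E_i$ \emph{good} if it meets $E_j$ for all $j<i$. The good sets form an intersecting family $\G$.

Fix $T\in{[N]\choose s}$. Let $W_i$ be the fraction of the $k$-subsets of $[N]\setminus T$ that are disjoint from $E_i$. The variables $W_i$ are independent. Since $|T\cup E_i|\ge k$, we have
$$0\le W_i={N-|T\cup E_i|\choose k}\Big/{N-s\choose k}\le w.$$
Any fixed $k$-set is disjoint from $E_i$ with probability ${N-k\choose k}/{N\choose k}=w\sigma$, so $\E W_i=w\sigma$. We claim that
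\begin{equation}\label{eqchernoff}
\Pr\Big[W_1+\cdots+W_M>\frac12\Big]\le e^{-K}.
\end{equation}
This is trivial if $w=0$. Otherwise, convexity gives $\E e^{W_i/w}\le1+(e-1)\sigma$. By Markov's inequality, the probability in \eqref{eqchernoff} is at most
$$\exp\Big(-\frac1{2w}+(e-1)M\sigma\Big)\le\exp(-5K+4K).$$

Let $B_i$ be the event that $W_1+\cdots+W_i\le\frac12$ and none of $E_1,\ldots,E_i$ is both good and disjoint from $T$. Then $B_i\subset B_{i-1}$. Condition on any $E_1,\ldots,E_{i-1}$ for which $B_{i-1}$ holds. At least half of the $k$-subsets of $[N]\setminus T$ meet all of $E_1,\ldots,E_{i-1}$. Hence $E_i$ is good and disjoint from $T$ with conditional probability at least $\sigma/2$. It follows that
$$\Pr[B_M]\le(1-\sigma/2)^M\le e^{-K/2}.$$

If $T$ covers $\G$, then either $B_M$ or the event in \eqref{eqchernoff} holds. So $T$ covers $\G$ with probability less than $2e^{-K/2}=2N^{-2s}$. There are at most $N^s$ choices of $T$, and thus $\tau(\G)>s$ with positive probability.
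\end{proof}

To replace $\log N$ by $\log t$, we shall apply Lemma~\ref{lemrand} on a smaller ground set and then blow up the result.

\begin{lem}\label{lemblow}
Let $\bb$ be an intersecting family of subsets of $V$. Suppose that positive integers $m(v)$, $v\in V$, satisfy $\sum_{v\in V}m(v)\le n-1$ and $|B|\le k\le\sum_{v\in B}m(v)$ for all $B\in\bb$. Then there is an intersecting family $\G\subset{[2,n]\choose k}$ with $|\G|\le|\bb|$ and $\tau(\G)\ge\tau(\bb)$.
\end{lem}

\begin{proof}
Take disjoint sets $X_v\subset[2,n]$ with $|X_v|=m(v)$, and fix $x_v\in X_v$. Replace each $B\in\bb$ by a $k$-subset of $\bigcup_{v\in B}X_v$ that contains $x_v$ for all $v\in B$. The resulting family $\G$ is intersecting. If $S$ covers $\G$, then $\{v:S\cap X_v\ne\emptyset\}$ covers $\bb$.
\end{proof}

\begin{proof}[Proof of the right inequality in \eqref{eqmain}]
Let $C$ be sufficiently large. We may assume that
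\begin{equation}\label{eqass}
Ct\log t\cdot\rho_{t+1}<1.
\end{equation}
By \eqref{eqrho}, $\rho_{t+1}\ge1-\frac{k^2}{n-k}$, so \eqref{eqass} implies $n<4k^2$. Put $s:=t-1$. In view of \eqref{eqstar}, it is enough to find an intersecting family $\G\subset{[2,n]\choose k}$ with $\tau(\G)>s$ and $|\G|=O(t\log t)\rho_{t+1}/\rho_2$. Note that
\begin{equation}\label{eqratio}
\rho_2/\rho_{t+1}={n-1-s\choose k}\Big/{n-1\choose k}.
\end{equation}

\textbf{Case 1: $k<200t^3$.} Apply Lemma~\ref{lemrand} on the ground set $[2,n]$. We have $K=O(t\log t)$, since $n<4k^2$. Also, $\sigma=\rho_2/\rho_{t+1}$ and $w={n-1-k\choose k}/{n-t\choose k}\le\rho_{t+1}$. By \eqref{eqass}, $Kw\le\frac1{10}$, and the lemma gives the required family.

\medskip
\textbf{Case 2: $k\ge200t^3$.} Put
$$p:=\frac k{n-1}\le\frac12,\qquad k':=100t^2,\qquad m:=\Big\lceil\frac k{k'}\Big\rceil,\qquad N:=\min\Big\{\Big\lfloor\frac{n-1}m\Big\rfloor,\ 4tk'\Big\}.$$
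We claim that $N>s$ and
\begin{equation}\label{eqdens}
\frac{k'}{N-s}\le p+\frac1{2t}.
\end{equation}
This is clear if $N=4tk'$. Otherwise, using $m\le\frac k{k'}(1+\frac1{2t})$, we get
$$N-s\ge\frac{n-1}m-t\ge\frac{k'}p\Big(1-\frac1{2t}-\frac{pt}{k'}\Big)\ge\frac{k'}p\Big(1-\frac{0.505}t\Big)\ge\frac{k'}{p(1+1/t)},$$
and \eqref{eqdens} follows. In particular, $N\ge k'+s$.

Apply Lemma~\ref{lemrand} with the parameters $N,k',s$. We have $K\le4t\log(400t^3)$ and
$$w\le(1-k'/N)^{k'-s}\le\exp\Big(-\frac{k'-s}{4t}\Big)\le e^{-24t},$$
so $Kw\le\frac1{10}$. Moreover, by \eqref{eqdens} and \eqref{eqratio},
$$\sigma\ge\Big(1-p-\frac1{2t}\Big)^s\ge(1-p)^s\Big(1-\frac1t\Big)^{t-1}\ge\frac{\rho_2}{e\,\rho_{t+1}}.$$
We obtain an intersecting family $\bb\subset{[N]\choose k'}$ with $\tau(\bb)>s$ and $|\bb|\le2eK\rho_{t+1}/\rho_2$. Since $Nm\le n-1$ and $k'\le k\le k'm$, Lemma~\ref{lemblow} with all weights equal to $m$ gives the required family $\G$.
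\end{proof}

\section{Families with covering number $k$. Proof of Theorem~\ref{thmk}}\label{sec4}

We use a variant of the block constructions from \cite{EL,FOT2,FK}. What matters here is the choice of the block sizes, which makes the members resemble typical $k$-subsets of $[n]$.

Let $1\le a<l$, and let $\mathcal E$ be an intersecting family of $(l-a)$-sets with $\tau(\mathcal E)=l-a$. Take a set $W$ of $l+a-1$ new points, and put
\begin{equation}\label{eqext}
\mathcal E':={W\choose l}\cup\Big\{A\cup E\ :\ A\in{W\choose a},\ E\in\mathcal E\Big\}.
\end{equation}
This family of $l$-sets is intersecting, since $|W|<l+a<2l$. Any cover $S$ of $\mathcal E'$ has at least $a$ points in $W$. If it has fewer than $l$ points there, then $W\setminus S$ contains an $a$-set, and so $S$ also covers $\mathcal E$. In both cases $|S|\ge l$. Thus $\tau(\mathcal E')=l$ and $|\mathcal E'|\ge{l+a-1\choose a}|\mathcal E|$. For $a=l$ we simply use ${W\choose l}$, where $|W|=2l-1$. It is intersecting, has covering number $l$, and has size ${l+a-1\choose a}$.

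Put $\theta:=\frac k{n-k}<1$. Define $k_0:=k$, $a_i:=\lceil\theta k_i\rceil$ and $k_{i+1}:=k_i-a_i$, and let $L$ be the first index with $k_L=0$. Since $1\le k_{L-1}\le ke^{-\theta(L-1)}$, we have $L\le1+\frac1\theta\log k\le\frac nk\log k$. Since $\sum_{i<L}a_i=k$ and $a_i-1<\theta k_i\le a_i$, we have
\begin{equation}\label{eqsum}
n-k-\frac L\theta\le\sum_{i<L}k_i\le n-k.
\end{equation}
Apply the construction with $(l,a)=(k_i,a_i)$ for $i=L-1,\ldots,0$. We get an intersecting family $\ff$ of $k$-sets with $\tau(\ff)=k$. It uses $\sum_{i<L}(k_i+a_i-1)\le n$ points, and
$$|\ff|\ge\prod_{i<L}{k_i+a_i-1\choose a_i}\ge\prod_{i<L}\frac12{k_i+a_i\choose a_i}.$$

The function $\Phi(x,y):=\frac{(x+y)^{x+y}}{x^xy^y}$ increases with $y$. For positive integers $x,y$ it satisfies the standard bounds $\frac{\Phi(x,y)}{x+y+1}\le{x+y\choose y}\le\Phi(x,y)$. Moreover, $\Phi(x,\theta x)=B^x$, where $B:=(1+\theta)^{1+\theta}/\theta^\theta$. Therefore
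$$\frac12{k_i+a_i\choose a_i}\ge\frac{B^{k_i}}{5k},\qquad{n\choose k}\le B^{n-k},\qquad B^{1/\theta}=(1+\theta)^{1/\theta}\Big(1+\frac1\theta\Big)\le\frac{en}k.$$
Combining these inequalities with \eqref{eqsum}, we get
$$|\ff|\ge B^{n-k}\big(5kB^{1/\theta}\big)^{-L}\ge{n\choose k}(14n)^{-L}.$$
This proves Theorem~\ref{thmk}.\qed

\section{Covering designs. Proof of Theorem~\ref{thmconst}}\label{sec5}

Throughout this section, $R$ is a uniformly random $(k-1)$-subset of $[2,n]$.

\subsection{Part (1)}
Since $\eta\to1$, inequality \eqref{eqD} with $D=t-1$ gives $\lambda\ge(1-o(1))(t-1)$.

For the converse, we use the construction of Erd\H os and Lov\'asz. Take disjoint sets $W_1,\ldots,W_{t-1}\subset[2,n]$ with $|W_i|=k-i+1$. Let $\ff$ consist of the sets $W_i\cup\{x_1,\ldots,x_{i-1}\}$, where $i\in[t-1]$ and $x_j\in W_j$, and of all $k$-sets that contain $1$ and meet every $W_i$. This family is intersecting.

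Suppose that $S$ is a cover of $\ff$ with $|S|\le t-1$. If $S$ misses some block, let $W_i$ be the first such block. Then $S$ must contain some $W_j$ with $j<i$. It also meets $W_1,\ldots,W_{j-1}$, so $|S|\ge k$, a contradiction. Hence $S$ consists of exactly one point from each block. But then it misses some member of $\ff$ that contains $1$. Thus $\tau(\ff)\ge t$. Finally,
$$\Pr[R\cap W_i=\emptyset]\le\Big(1+\frac k{n-2k}\Big)^t\rho_2=(1+o(1))\rho_2,$$
and so $\lambda\le(1+o(1))(t-1)$.

\subsection{Part (2)}
Put $j:=t-2$. Since $k/n\to p\in(0,\frac12)$, we have $\rho_2\to0$, and $\eta$ is bounded away from $0$.

\emph{The upper bound.} We first observe the following.
\begin{quote}
$(*)$ If $\G\subset{[2,n]\choose k}$ is intersecting, $\tau(\G)>j$ and $|\G|=O(1)$, then $\lambda\le|\G|$ for large $k$.
\end{quote}
By \eqref{eqstar}, we only need to check that $\tau(\G^*)\ge t$. A $(t-1)$-set containing $1$ does not cover $\G$. A $(t-1)$-subset of $[2,n]$ is disjoint from $R$ with probability $(1-p)^{t-1}+o(1)$, while $R$ covers $\G$ with probability $1-o(1)$. So this subset does not cover $\G^*$ either.

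Let $\bb$ be a family on $V$ that attains $b:=b_t(p'')$. Take two copies of each member. For each pair of these $2b$ sets, create a new point and add it to both of them. The resulting family $\bb'$ is intersecting. Consider a set of $j$ points, $i$ of which are new. Its $j-i$ points in $V$ miss at least $i+1$ members of $\bb$, since otherwise they could be extended to a cover of $\bb$ of size at most $j$. Hence they miss at least $2i+2$ members of $\bb'$, while the new points meet at most $2i$. Thus $\tau(\bb')>j$.

Apply Lemma~\ref{lemblow} to $\bb'$, with weight $\lceil k/(p''|V|)\rceil$ on the points of $V$ and weight $1$ on the new points. The total weight is $k/p''+O(1)\le n-1$. By $(*)$, $\lambda\le2b$.

\emph{The lower bound.} Let $\ff$ be an extremal family, let $1$ have maximum degree, and put $\G:=\ff(\bar1)$. Then $\tau(\G)\ge t-1$. Put $H:={n-k-1\choose k-1}$, and note that $H$ is exponentially large in $k$. By the upper bound just proved and Lemma~\ref{lemdeg},
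\begin{equation}\label{eqmiss}
{n-1\choose k-1}-\Delta(\ff)=O(H).
\end{equation}
Theorem~\ref{thmkz} shows that $|\G|<{n-4\choose k-3}$, so \eqref{eqshadow} applies with $|\G|={x\choose n-k-1}$. Each increase of $x$ by $1$ multiplies ${x\choose k-1}$ by at least $1+\frac{k-1}n$. Hence \eqref{eqmiss} forces $x\le n-k+O(1)$, and $|\G|=n^{O(1)}=o(H)$. Writing $\mu$ for the probability that $R$ does not cover $\G$, we conclude that
\begin{equation}\label{eqmu}
\mu=O(\rho_2)\qquad\text{and}\qquad\lambda\ge\mu/\rho_2-o(1).
\end{equation}

Put $r:=\lceil\log k\rceil$. Choose a maximal collection $E_1,\ldots,E_b\in\G$ with $|E_i\setminus E_l|>r$ for all $i\ne l$. The set $R$ misses a given $E_i$ with probability $\rho_2$. It misses two given ones with probability at most $\rho_2(1-\frac{k-1}n)^r=o(\rho_2)$. By the Bonferroni inequality, $\mu\ge(\min\{b,b_0\}-o(1))\rho_2$ for every fixed $b_0$. Together with \eqref{eqmu}, this shows that $b=O(1)$ and $\lambda\ge b-o(1)$.

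It remains to prove that $b\ge b_t(p')$. Put $\G_i:=\{E\in\G:|E_i\setminus E|\le r\}$, and let $C_i$ be the intersection of all members of $\G_i$. For each $v\in E_i\setminus C_i$, choose $E^v\in\G_i$ with $v\notin E^v$. Let $A_v$ be the event that $v\in R$ and $R\cap E^v=\emptyset$. Then
$$\Pr[A_v]=\frac{k-1}{n-k-1}\,\rho_2=\Omega(\rho_2).$$
If $A_v$ holds, then $R\cap E_i\subset E_i\setminus E^v$ has at most $r$ points. So at most $r$ of these events hold simultaneously. Each of them implies that $R$ does not cover $\G$, whence $\sum_v\Pr[A_v]\le r\mu$. By \eqref{eqmu}, $|E_i\setminus C_i|=O(r)$, and thus $|C_i|\ge p'(n-1)$ for large $k$.

By maximality, the families $\G_i$ exhaust $\G$. So any cover of $\{C_1,\ldots,C_b\}$ covers $\G$, and therefore has at least $t-1$ points. By definition, $b\ge b_t(p')$.

\subsection{Part (3)}
Now $j=t-2\ge2$.

\emph{The upper bound.} For each non-zero linear form $\varphi$ on $\mathbb F_2^j$, create a new point $z_\varphi$. Let $\bb$ consist of the $2^{j+1}-2$ sets $\varphi^{-1}(c)\cup\{z_\varphi\}$, where $c\in\mathbb F_2$. This family is intersecting.

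Consider a set $S$ of $j$ points, $i$ of which are new. If $i<j$, then at least $2^{i+1}-1>i$ non-zero forms are constant on $S\cap\mathbb F_2^j$. If $i=j$, then the same holds vacuously for all $2^j-1>i$ forms. For one such form we have $z_\varphi\notin S$, and so $S$ misses one of the two corresponding members. Thus $\tau(\bb)>j$.

Apply Lemma~\ref{lemblow} with weight $\lceil k/2^{j-1}\rceil$ on $\mathbb F_2^j$ and weight $1$ on the new points. The total weight is $2k+O(1)\le n-1$, and $(*)$ gives $\lambda\le2^{t-1}-2$.

\emph{The lower bound.} By part (2), it is enough to show that $b_t(p')\ge2^{j+1}-2$ for some $p'<\frac12$. We use the recursion of Sch\"onheim \cite{Sch}. Consider $b$ events in a finite probability space in which all points have positive mass. Suppose that no set of at most $l$ points meets all the events.

If all events have probability greater than $\frac12$, then $b\ge2^{l+1}-1$. This is clear for $l=0$. For $l\ge1$, some point $v$ lies in more than $b/2$ events. Condition on the complement of $v$ and apply induction to the events that avoid $v$. We get $b/2>2^l-1$.

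Next, suppose only that all events have probability at least $\frac12$, and that $l\ge1$. Some point $v$ lies in at least $b/2$ events. After conditioning, the events that avoid $v$ have probability greater than $\frac12$. Thus
\begin{equation}\label{eqsch}
b\ge2(2^l-1).
\end{equation}

Finally, suppose that $b_t(p')<2^{j+1}-2$ for all $p'<\frac12$. In each witnessing family, merge the points that lie in the same members. This gives a probability space with a bounded number of points. Let $p'\to\frac12$ along a subsequence on which the incidences are constant and the masses converge, and delete the points of limiting mass $0$. Deleting points cannot decrease the covering number, so we contradict \eqref{eqsch} with $l=j$. This completes the proof of Theorem~\ref{thmconst}.\qed

\section{Conclusion}\label{sec6}

Corollary~\ref{corthr} gives the order of the critical value of $k-t$ for $n\ge k^{1+\epsilon}$. It gives the constant only for $n=k^{2-o(1)}$. For $n$ linear in $k$, it only shows that the critical value is $O(\log k)$.

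\begin{pro}
Is the critical value of $k-t$ asymptotic to $\frac nk\log k$ whenever $k\ll n\le k^2/(2\log k)$?
\end{pro}

The gap is the difference between the factor $D$ in Theorem~\ref{thmup} and the factor $t\log t$ in Theorem~\ref{thmmain}. By Theorem~\ref{thmconst}, already for fixed $t$ and linear $n$, closing it amounts to the following question on covering designs.

\begin{pro}
For fixed $p<\frac12$, how does $(1-p)^tb_t(p)$ grow as $t\to\infty$? In particular, is it unbounded?
\end{pro}

Finally, we do not know whether the logarithms in Theorem~\ref{thmk} are needed.

\begin{pro}
Is $c(n,k,k)\ge e^{-O(n/k)}{n\choose k}$ for all $2k<n\le k^2$?
\end{pro}

\end{document}
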